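\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\br}{\mathbf r}
\newcommand{\bv}{\mathbf v}
\newcommand{\hr}{\hat{\mathbf r}}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathrm i}
\begin{document}

\title{Friction and Capture with Discrete Gravitational Interactions:\\
Alternatives I and II}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If gravity acts by isolated transfers of momentum, Newton's law is an average
and leaves a residue. For the two discrete laws proposed by de Souza this
residue has been known only from truncated series for radial motion. We obtain
it exactly and in three dimensions. It is a radial friction, with an explicit
Lyapunov function, and it drives bound orbits to regular polygons. These have
exactly the Keplerian speed, so the rotation curve is not flattened. We give the
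decay law of the eccentricity with an error bound valid for all times, for both
laws and for a general class containing them. In the first alternative no orbit
escapes, although an open set of orbits is unbounded. In the second we classify
all orbits above an explicit angular momentum and find the cross section for
capture.
\end{abstract}

An orbit that looks smooth may be a polygon with very many sides. In Newton's
proof of the law of areas the polygon is only a device, but if gravity were
delivered in finite impulses it would be the real trajectory. Over one
revolution the two could hardly be told apart. What matters is whether their
small differences cancel or accumulate over many revolutions, and this cannot be
decided by an expansion whose neglected terms grow with the number of impulses.
Here we decide it by means of exact identities.

De Souza \cite{S} considered two laws of discrete interaction, both with the
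inverse-square force as their average. For radial motion he recovered the
Newtonian energy integral from the leading terms of a series in the number of
interactions. He read the next terms as a generalized potential, possibly
repulsive, and suggested that it might account for flat rotation curves. The
same method has been applied to the Pioneer probes \cite{Pio} and to the
oscillator \cite{SAS}. The latest development known to us \cite{S12} treats a
variant of the second law, again for radial motion and without a bound on what
is neglected.

Recursions of this kind also occur in numerical analysis, as symplectic
integrators with a variable step. A step chosen from the initial position is
known to produce a drift of the energy \cite{GDC,LDL}. Such drifts have been
studied numerically and through modified differential equations \cite{HB}, and
they are much reduced by a time-symmetric choice of the step \cite{HMM}. Some
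special schemes preserve the Kepler conics exactly \cite{exact}. In continuous
time, circularization by drag is studied in \cite{KO}, and the phase portrait of
the Kepler problem with a dissipation that preserves angular momentum, including
capture, is described in \cite{LR}. So the existence of a drift is to be
expected. What is new here, as far as we know, is that the discrete dynamics
itself has an exactly monotone energy, in closed form for the two laws of
\cite{S}, and that this determines the motion for infinite time, even when the
steps are not small. The results are the statements (A) to (F) below. The last
two concern only the second alternative and are proved in a separate part.

Let a probe of mass $m$ move non-relativistically about a fixed mass $M$. At the
$n^{th}$ interaction it is at $\br_n$ and receives a momentum $\Delta p_n$. It
then flies freely, with velocity $\bv_n$, during a time $\Delta t_n$. With their
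constants expressed through $G$ and $q>0$, the two laws are
\begin{equation}\label{laws}
\Delta p_n=q,\quad \Delta t_n=\frac{q\,r_n^2}{GMm}\quad\hbox{(I)},
\qquad\qquad
\Delta p_n=\frac{q}{r_n},\quad \Delta t_n=\frac{q\,r_n}{GMm}\quad\hbox{(II)}.
\end{equation}
We take each impulse to point towards the centre. The angular momentum $J$ is
then conserved and the orbit is plane; for $J=0$ we have the recursions of
\cite{S}. As units of velocity and length we choose $q/m$ and $GMm^2/q^2$ in
case I, and $GMm/q$ and $q^2/GMm^2$ in case II. A prime will denote the value at
the next interaction, never a derivative. Then
\begin{equation}\label{map}
\br'=\br+h\bv,\qquad \bv'=\bv-k'\,\hr',
\end{equation}
\begin{equation}\label{hk}
h=r^2,\quad k=1,\quad L=\frac{Jq}{GMm^2}\quad\hbox{(I)},
\qquad\qquad
h=r,\quad k=\frac1r,\quad L=\frac Jq\quad\hbox{(II)},
\end{equation}
where $L=|\br\times\bv|$. The mean attraction is $f=k/h=1/r^2$. We assume $L>0$
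unless the contrary is said.

We write $u=1/r$, $w=\hr\cdot\bv$ for the radial velocity just after an impulse,
and $y=w+k/2$ for the mean of the radial velocities before and after it. For a
given $L$ the pair $(r,y)$, which we call the state, fixes the orbit up to a
rotation. The angle $\theta\in(0,\pi)$ swept in one flight and the radial
velocity $\tilde w$ on arrival satisfy
\begin{equation}\label{geo}
r'\cos\theta=r+hw,\qquad r'\sin\theta=\frac{hL}{r},\qquad
\tilde w=\frac{r'-r\cos\theta}{h}.
\end{equation}
A flight will be called obtuse if $\cos\theta<0$. Such a flight has
$\tilde w>0$. Every flight has $\tilde w>w$, because the radial velocity
increases along a straight line.

The circular orbits of the theory are those with constant $r$ and $\theta$. We
call them regular polygons, whether or not they close. On them $y=0$, and the
triangles formed by consecutive positions and by consecutive velocities are
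similar: $hv=2r\sin\frac\theta2$ and $k=2v\sin\frac\theta2$. Therefore
\begin{equation}\label{circ}
v^2=rf(r),\qquad 4\sin^2\frac\theta2=\frac{hk}{r}.
\end{equation}
So the rotation curve is $v^2=GM/r$, with no correction at any order in $q$.
From $L=rv\cos\frac\theta2$ we also get
\begin{equation}\label{Lr}
L^2=r-\frac{r^2}{4}\quad\hbox{(I)},\qquad\qquad L^2=r-\frac14\quad\hbox{(II)}.
\end{equation}
For other orbits Eq.~(\ref{map}) gives
$\br_{n+1}\cdot\bv_n-\br_n\cdot\bv_{n-1}=h_n[v_n^2-r_nf(r_n)]$. Summing, we see
that the Newtonian virial relation between the time averages of $v_n^2$ and
$GM/r_n$ holds on every motion of infinite duration with bounded position and
velocity.

The residue is found in the energy balance. We use the staggered kinetic energy
familiar from leapfrog schemes, with the convention $\bv_{-1}=\bv_0+k_0\hr_0$:
\begin{equation}\label{K}
K_n=\tfrac12\,\bv_{n-1}\cdot\bv_n,\qquad\hbox{that is,}\qquad
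K=\frac{w(w+k)}2+\frac{L^2u^2}{2}=\frac{y^2}2+\frac{L^2u^2}2-\frac{k^2}8 .
\end{equation}
Since $K'-K=-\frac12\bv\cdot(k\hr+k'\hr')$ and $\bv=(\br'-\br)/h$,
\begin{equation}\label{dK}
K'-K=-\frac{k'r'-kr+(kr'-k'r)\cos\theta}{2h}.
\end{equation}
For radial motion, as long as the centre is not reached, the right-hand side is
$-(k+k')(r'-r)/2h$. We add $u-u'=(r'-r)/rr'$, sum over the flights and restore
the units:
\begin{equation}\label{radial}
\frac{p_{n-1}p_n}{2m}-\frac{GMm}{r_n}
+\nu\,GMm\sum_{l=0}^{n-1}\frac{(r_{l+1}-r_l)^2}{r_l^2\,r_{l+1}}=\hbox{const},
\qquad \nu=1\ \ \hbox{(I)},\quad \nu=\tfrac12\ \ \hbox{(II)}.
\end{equation}
This identity replaces the approximate energy equation of \cite{S}. Each term of
the sum is non-negative, on the way in as well as on the way out. We now show
that this definite sign survives when $L>0$.

We will use the following form of LaSalle's invariance argument \cite{LaS}.
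Suppose that a continuous function $E$ of the state converges along an orbit. If
a state with $0<r<\infty$ is the limit of a subsequence of the orbit, then so
are all its images, and $E$ has the same value on all of them. Suppose also that
a flight from such a limit state can leave $E$ unchanged only if $r'=r$ and
$\cos\theta\ge0$. Then $r$ is constant on these images, and so is $\theta$ by
Eq.~(\ref{geo}). Every limit state is thus a regular polygon.

Let us begin with the first alternative. With $\rho=r'/r$ and $z=1+rw$,
Eq.~(\ref{geo}) reads $\rho\cos\theta=z$ and $\rho\sin\theta=L$. For $0<L<1$ we
define
\begin{equation}\label{EI}
c=\sqrt{1-L^2},\qquad \kappa=\frac{1+c}2,\qquad E=K-\frac\kappa r .
\end{equation}
Here and below the eccentricity $e\ge0$ is defined by $e^2=2L^2(E-E_{\min})$, as
in the Kepler problem, where $E_{\min}$ is the minimum of $E$ at the given $L$.
In the present case
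\begin{equation}\label{eI}
e^2=(L^2u-\kappa)^2+L^2y^2,
\end{equation}
which vanishes only on the polygon of radius $r_*=L^2/\kappa=2(1-c)$.

\medskip\noindent
(A) {\it In Alternative I, with $0<L<1$, every flight with $z>-c$ satisfies
\begin{equation}\label{HI}
E'-E=-\frac{(\rho-1)^2}{2r'}\Big(1+\frac{\rho+1}{z+c}\Big)\le0 .
\end{equation}
If $e_0<c\sqrt\kappa$, then $e_n$ decreases to zero, so that the orbit tends to
the polygon of radius $r_*$. Any orbit with only finitely many obtuse flights
has the same limit.}
\medskip

To prove it we put $h=r^2$ and $k=1$ in Eq.~(\ref{dK}), which gives
$K'-K=-(\rho-1)(\rho+z)/2r'$. Adding $\kappa(\rho-1)/r'$,
\begin{equation}\label{HI2}
E'-E=-\frac{(\rho-1)\,[(\rho-1)+(z-c)]}{2r\rho}.
\end{equation}
As $z^2-c^2=\rho^2-1$, this is Eq.~(\ref{HI}). Equality in it requires $\rho=1$,
and then $z=c>0$. Next, $z+c=2\kappa+r(y-\frac12)$. Using
$2\kappa^2-L^2/2=2\kappa c$, $4\kappa^2+L^2=4\kappa$ and the Schwarz inequality,
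\begin{equation}
L^2u\,(z+c)=2\kappa c+2\kappa(L^2u-\kappa)+L^2y\ \ge\ 2\sqrt\kappa\,(c\sqrt\kappa-e).
\end{equation}
So, if $e_0<c\sqrt\kappa$, Eq.~(\ref{HI}) holds on the whole set $e\le e_0$,
which is therefore mapped into itself. This set is compact because $e_0<\kappa$.
By the invariance argument its only possible limit state is a polygon with
$z=c$, and this one has radius $r_*$ by Eq.~(\ref{circ}).

For the last assertion let $z_n\ge0$ for all large $n$. Then $E_n$ converges,
and $u_n$ and $w_n$ are bounded. It suffices to show that $r_n$ is bounded too,
for the invariance argument then applies as before. Suppose that $r_n\to\infty$
and $w_n\to w$ along a subsequence. From $z_n\ge0$ we have $w\ge0$. If $w>0$,
the right-hand side of Eq.~(\ref{HI2}) tends to $-w$, against the convergence of
$E_n$. If $w=0$, then $\bv_n\to0$, $w_{n+1}\to-1$ and $r_{n+1}\ge Lr_n\to\infty$.
Thus $z_{n+1}\to-\infty$, again a contradiction. This proves (A).

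In the Newtonian regime $L\ll1$ the condition in (A) is
$e_0<1-\frac58L^2+O(L^4)$, so it leaves out only the nearly parabolic ellipses.
Beyond it the motion can be quite unlike the Newtonian one.

\medskip\noindent
(B) {\it In Alternative I no orbit with $L>0$ escapes, whatever its energy. If
$r_n\to\infty$, the position $\br(t)$ between the interactions still satisfies
\begin{equation}\label{noesc}
\liminf_{t\to\infty}|\br(t)|\le 2L .
\end{equation}
These unbounded oscillations occur for all initial states if $L>1$ and, for any
$L$, whenever $r_0\ge\max(12,16L)$ and $|y_0|\le\frac18$.}
\medskip

Indeed, the speed is constant during a flight, so that
\begin{equation}\label{speed}
(w_{n+1}+1)^2+L^2u_{n+1}^2=w_n^2+L^2u_n^2,\qquad\hbox{whence}\qquad
w_{n+1}\le|w_n|-1+Lu_n .
\end{equation}
Let $r_n\to\infty$ and $0<\delta<\frac12$, and suppose that
$w_n>-\frac12+\delta$ for all large $n$. Once $Lu_n<\delta$, a negative $w_n$
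would give $w_{n+1}<-\frac12$. So $w_n$ would stay non-negative while decreasing
by at least $1-\delta$ at each step, which is impossible. Hence
$w_n\le-\frac12+\delta$ infinitely often. For large $n$ these flights have
$z_n<0$. Being obtuse, they contain the point of their line nearest to the
centre, which lies at the distance $L/v_n\le L/(\frac12-\delta)$. This gives
Eq.~(\ref{noesc}).

If $L>1$, then $\rho\ge L$ implies $r_n\to\infty$. Finally, if $r_n\ge12$ and
$|y_n|\le\frac14$, then $z_n\le-2$ and $r_{n+1}\ge2r_n$. The arrival velocity
$w_{n+1}+1$ is positive, and by Eq.~(\ref{speed}) it lies between $|w_n|$ and
$|w_n|+Lu_n$. So $|y_{n+1}+y_n|\le Lu_n$. By induction $r_n\ge2^nr_0$ and
$|y_n|\le|y_0|+2L/r_0\le\frac14$ for all $n$, which completes the proof. For
small $L$ the state $r_0=12$, $y_0=0$ has $e_0=1-\frac13L^2+O(L^4)$. A margin of
order $L^2$ in (A) is therefore necessary.

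It is natural to ask how much of the friction depends on the particular laws
(\ref{laws}). Let the flight from $r$ to $r'$ last $h=\ep\,g(r,r')$ and end with
a central velocity change of size $\ep\,j(r,r')$. Here $g$ and $j$ are arbitrary
smooth positive functions and $\ep$ is small. If $g$ depends on $r'$, we take
the solution $r'=r+O(\ep)$ given by the implicit function theorem. In the
definition of $y$ and in the last two expressions of Eq.~(\ref{K}) we use
$k(r)=\ep j(r,r)$. With all functions evaluated at $r'=r$, we define the mean
attraction and a friction coefficient by
\begin{equation}\label{gamma}
f=\frac jg,\qquad \gamma=\partial_1g-\partial_2g-\frac2f\,\partial_1j .
\end{equation}

\medskip\noindent
(C) {\it Fix $L>0$ and a compact set of states whose radii lie in an interval
where $\gamma\neq0$. For all small $\ep$ there is a smooth $V_\ep(r)$, with
$dV_\ep/dr=f+O(\ep^2)$, such that $E=K+V_\ep$ satisfies on this set the exact
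relation
\begin{equation}\label{Hgen}
E'-E=-D_\ep(r,r')\,(r'-r)^2,\qquad D_\ep=\frac{f\gamma}{2g}+O(\ep).
\end{equation}
An orbit that remains in the set has only regular polygons as limit states.}
\medskip

The impulse now exceeds $k'$ by $d=\ep[j(r,r')-j(r',r')]$, so that
$w'=\tilde w-k'-d$. By Eq.~(\ref{K}) this adds $-d\,[\tilde w-\frac12(k'+d)]$ to
the right-hand side of Eq.~(\ref{dK}). For small $\ep$ no flight is obtuse, so
$\cos\theta=[1-(hL/rr')^2]^{1/2}$, and $\tilde w$ is given by Eq.~(\ref{geo}).
Therefore $K'-K=-Q_\ep(r,r')$, where $Q_\ep$ is a smooth function of $r$, $r'$
and $\ep^2$. It vanishes for $r'=r$, and at $\ep=0$ it is
\begin{equation}
Q_0=(r'-r)\,N(r,r'),\qquad N=\frac{j(r,r)-j(r',r')+2j(r,r')}{2g(r,r')} .
\end{equation}
We define $V_\ep$ by $dV_\ep/dr=\partial_2Q_\ep(r,r)$, which is $f+O(\ep^2)$.
Then $Q_\ep(r,r')-V_\ep(r')+V_\ep(r)$ vanishes to second order at $r'=r$. By
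Taylor's formula it equals $D_\ep(r,r')(r'-r)^2$ with a smooth $D_\ep$, and
\begin{equation}
D_0(r,r)=\partial_2N-\frac12\frac{df}{dr}
=\frac{\partial_2j-\partial_1j-2f\partial_2g}{2g}
-\frac{\partial_1j+\partial_2j-f(\partial_1g+\partial_2g)}{2g}
=\frac{f\gamma}{2g}.
\end{equation}
As $r'-r=O(\ep)$, this is Eq.~(\ref{Hgen}). So $D_\ep$ has a fixed sign, $E_n$
is monotone, and the invariance argument completes the proof of (C).

The energy thus changes at the rate $-\frac12\ep f\gamma\,\dot r^2$, to leading
order, as it would under a friction acting on the radial velocity alone. When
$\gamma\ne0$ no eccentric quasi-periodic orbit survives in the set, however
small $\ep$ may be. The coefficient $\gamma$ vanishes if the flight time is
symmetric in its two ends and the impulse depends only on where it is received,
in agreement with the experience of \cite{HMM}.

To find the rate of circularization we return to $f=1/r^2$. We measure lengths
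in units of $L^2$ and velocities in units of $1/L$, so that the angular momentum
becomes 1. The two alternatives then take the form
\begin{equation}\label{scaled}
\begin{aligned}
&\ep=\frac{Jq}{GMm^2},&& g=r^2,&& j=1,&& \gamma=2r &&\hbox{(I)},\\
&\ep=\frac qJ,&& g=r,&& j=1/r',&& \gamma=1 &&\hbox{(II)}.
\end{aligned}
\end{equation}
The variant of \cite{S12}, where the size of the impulse is fixed at the start
of the flight, has $g=r$, $j=1/r$ and $\gamma=3$. Let
$\varphi_n=\theta_0+\dots+\theta_{n-1}$ be the total angle swept, and let
\begin{equation}
a(e,\psi)=\gamma\Big(\frac1{1+e\cos\psi}\Big)\sin^2\psi,\qquad
A(e)=\frac1{2\pi}\int_0^{2\pi}a\,d\psi,\qquad
\Phi(e)=\int\frac{de}{eA(e)} .
\end{equation}

\medskip\noindent
(D) {\it Let $f=1/r^2$, $\gamma>0$ and $\bar e<1$. There is a constant $C$ such
that, for all small $\ep$, all orbits with $0<e_0\le\bar e$ and all $n\ge0$,
\begin{equation}\label{decay}
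\Big|\Phi(e_n)-\Phi(e_0)+\frac\ep2\,\varphi_n\Big|\le C\ep\,(1+\ep\varphi_n).
\end{equation}}

The proof is by averaging, with errors measured relative to $e$ so that no
restriction on the time arises. We have $E=\frac12y^2+W_\ep(u)$, where $W_\ep$
is smooth in $u$ and $\ep^2$, and $W_0=\frac12(u-1)^2+\hbox{const}$. We work on
a compact interval of positive $u$ slightly larger than $|u-1|\le\bar e$. There
$W_\ep$ has a positive second derivative, and $W_\ep-E_{\min}=\frac12\xi^2$
defines a smooth coordinate $\xi=u-1+O(\ep^2)$. We put
\begin{equation}\label{zeta}
\zeta=\xi+\ii y=e\exp(\ii\psi).
\end{equation}
For $\ep=0$, $e$ and $\psi$ are the usual eccentricity and true anomaly. By (C),
$e'\le e$ on the disc $e\le\bar e$. Hence the disc is mapped into itself and
$\zeta=0$ is a fixed point.

To first order in $\ep$ the changes in one step are $r'-r=\ep gy$,
$y'-y=\ep g(u^3-u^2)$ and $\theta=\ep gu^2$. The exact changes of $r$ and
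$\zeta$ are smooth in $(\zeta,\ep)$ and vanish at $\zeta=0$. Their remainders
therefore contain a factor $e$:
\begin{equation}
\zeta'=\zeta\,[1+\ii\theta+O(\ep^2)],\qquad r'-r=\ep g\,e\,[\sin\psi+O(\ep)].
\end{equation}
All these estimates are uniform on the disc, where $\theta/\ep$ lies between
positive constants. With $e'^2-e^2=2(E'-E)$ and Eq.~(\ref{Hgen}) they give
\begin{equation}
\psi'-\psi=\theta\,[1+O(\ep)],\qquad
\ln\frac{e'}e=-\frac\ep2\,\theta\,[a(e,\psi)+O(\ep)].
\end{equation}
The function $A$ is smooth and positive on $[0,\bar e]$. So
$P(e,\psi)=\int_0^\psi(a/A-1)\,d\psi$ is periodic in $\psi$, and it is bounded
together with its derivatives. In one step $\Phi$ changes by
$-\frac\ep2\theta[a/A+O(\ep)]$ and $P$ by $\theta[a/A-1+O(\ep)]$. Thus
$\Phi+\frac\ep2P$ changes by $-\frac\ep2\theta[1+O(\ep)]$, and the sum over the
steps is Eq.~(\ref{decay}).

For the first alternative $A=2(1-b)/e^2$, with $b=\sqrt{1-e^2}$, and
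$2\Phi=b+\ln(1-b)$. For the second, $A=\frac12$ and $\Phi=2\ln e$. So, with
errors $O(\ep+\ep^2\varphi_n)$ for all $n$,
\begin{equation}\label{final}
b_n-b_0+\ln\frac{1-b_n}{1-b_0}=-\frac{Jq}{GMm^2}\,\varphi_n\quad\hbox{(I)},
\qquad\qquad
\ln\frac{e_n}{e_0}=-\frac{q}{4J}\,\varphi_n\quad\hbox{(II)}.
\end{equation}
The variant of \cite{S12} obeys the second law with three times the rate.

The residue of the discrete interaction does accumulate, as anticipated in
\cite{S}, but it cannot be absorbed in a potential. At a given $J$, a continuous
conserved function of the state must be constant on the whole basin of the
polygon, so no correction $\delta U(r,p)$ restores an energy integral. The
rotation curve stays Keplerian, and the observable effect is a loss of
eccentricity. Its rate depends on $q/m$, so that, for a universal $q$, it is
larger for a lighter probe on the same orbit. These conclusions refer to the
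deterministic rules (\ref{laws}). The rules keep no account of the energy of the
exchanged quanta, and we have not included fluctuations of $\Delta t_n$ about
its mean. Nor have we classified, beyond (B), the orbits of Alternative I with
infinitely many obtuse flights.

\newpage
\begin{center}
{\large Friction and capture with discrete gravitational interactions:
Alternative II}
\end{center}
\begin{abstract}
We give the details for the law in which the time between interactions is
proportional to the distance. For $J\ge3q/2$, and for all initial conditions,
the probe either escapes or tends to a unique regular polygon. For large $J/q$
we locate the boundary between these two outcomes. It lies at positive energy,
and slow probes are captured with a cross section proportional to $v^{-10/3}$.
\end{abstract}

In the second alternative $q$ is an action, and the Newtonian regime is
$L=J/q\gg1$. The condition $L\ge\frac32$, assumed throughout this part, covers
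that regime and extends to polygons with about ten impulses per revolution. We
do not treat smaller $L$. We use the units of Eq.~(\ref{hk}), in which
Eq.~(\ref{geo}) reads
\begin{equation}
r'\cos\theta=r(1+w),\qquad r'\sin\theta=L .
\end{equation}
So $r_n\ge L$ for $n\ge1$, and a flight is obtuse exactly when $w<-1$. For
$u\le1/L$ we define
\begin{equation}\label{EII}
E=K-\int_0^u\sqrt{1-L^2s^2}\,ds=\frac{y^2}2+W(u),\qquad
W=\Big(L^2-\frac14\Big)\frac{u^2}2-\int_0^u\sqrt{1-L^2s^2}\,ds .
\end{equation}
The function $W$ is strictly convex, with $W(0)=0$. Its derivative vanishes at
$1/u=L^2+\frac14$, which by Eq.~(\ref{Lr}) is the radius of the only regular
polygon. This polygon is thus the unique minimum of $E$, and $E_{\min}<0$.

\medskip\noindent
(E) {\it Let $L\ge\frac32$ and $S(s)=\sqrt{s^{-2}-L^2}$. Every non-obtuse flight
with $r\ge L$ satisfies
\begin{equation}\label{HII}
E'-E=-\int_u^{u'}s\,[S(s)-S(u')]\,ds\le0,
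\end{equation}
with equality only if $r'=r$. An orbit has at most one obtuse flight. If
$E_n\le0$ for some $n\ge1$, the probe is captured, that is, its state tends to
that of the polygon of radius $L^2+\frac14$. Otherwise $|\br(t)|\to\infty$ and
the speed tends to a limit.}
\medskip

On a non-obtuse flight $r'\cos\theta=S(u')$, and Eq.~(\ref{dK}) becomes
\begin{equation}
K'-K=-\frac{\cos\theta}{2r}\Big(\frac{r'}r-\frac r{r'}\Big)
=\frac12\,S(u')\,(u'^2-u^2).
\end{equation}
The integrand in Eq.~(\ref{EII}) is $sS(s)$, so we obtain the identity in
Eq.~(\ref{HII}). Its sign, for either order of $u$ and $u'$, follows from $S$
being strictly decreasing.

We now compare two bounds on
$2E=w(w+u)+L^2u^2-2\int_0^u\sqrt{1-L^2s^2}\,ds$. At the start of an obtuse
flight $w<-1$ and $u\le1/L<1$, so that $w(w+u)>1-u$ and
\begin{equation}\label{b1}
2E>1-3u+L^2u^2\ge1-\frac9{4L^2}=:2E_b\ge0 .
\end{equation}
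Together with Eq.~(\ref{HII}) this shows that, once $E\le E_b$, no obtuse flight
can follow. On the other hand, consider an impulse that turns the probe inwards,
$w\le0\le w+u$. There $2E$ is at most
$L^2u^2-2\int_0^u\sqrt{1-L^2s^2}\,ds$. This is a convex function of $u$ on
$[0,1/L]$, and so it is bounded by the larger of its end values:
\begin{equation}\label{b2}
2E\le\max\Big(0,\,1-\frac\pi{2L}\Big)\le2E_b .
\end{equation}
The last step holds because $L\ge\frac32>9/2\pi$.

Suppose that there were two obtuse flights. The first ends with $\tilde w>0$ and
the second begins with $w<0$. Take the earliest interaction after the first
flight at which $w\le0$. The probe arrives there with a positive radial
velocity, since $\tilde w>w$ on any flight in between. So Eq.~(\ref{b2}) applies
there and excludes the second obtuse flight.

Consequently $E_n$ is eventually non-increasing. It converges, and $u_n$ and
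$y_n$ are bounded. If $r_n$ does not tend to infinity there is a limit state,
which is the polygon by the invariance argument. Then $E_n\to E_{\min}<0$, and
the whole sequence of states converges. If $r_n\to\infty$, then
$v_n^2\to2\lim E_n\ge0$. Also $|\br(t)|\to\infty$, since a non-obtuse flight
stays at least at the distance $\min(r,r')/\sqrt2$ from the centre. In this case
$E_n>0$ for all $n\ge1$. Otherwise no obtuse flight could follow, and $E$ would
become negative at the next change of radius and could not increase again. This
proves (E).

It remains to say which probes coming from far away are captured.

\medskip\noindent
(F) {\it There are absolute constants $L_0$ and $C$ such that, for $L\ge L_0$,
the following holds. A probe with $r_0\ge L$ escapes if
\begin{equation}\label{esc}
2L^3E_0>\pi+\frac CL .
\end{equation}
A probe with $r_0\ge L^3$ and $y_0<0$ is captured if
\begin{equation}\label{cap}
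2L^3E_0<\pi-\frac CL .
\end{equation}}

For this we need the estimates behind (D) up to and beyond $e=1$, uniformly as
$r\to\infty$. We pass to the units of Eq.~(\ref{scaled}), where $\ep=1/L$ and
energies are multiplied by $L^2$. With $w=y-\ep u/2$, one step is
\begin{equation}\label{step}
\rho=\sqrt{(1+\ep w)^2+\ep^2u^2},\qquad u'=\frac u\rho,\qquad
y'=\frac{w+\ep(w^2+u^2)-\ep u/2}{\rho},
\end{equation}
and $W=\frac12(1-\frac14\ep^2)u^2-\int_0^u\sqrt{1-\ep^2s^2}\,ds$. For small
$\ep$ these expressions are smooth on any bounded set of $(u,y)$, including
$u\le0$. The coordinate $\zeta$ of Eq.~(\ref{zeta}) is therefore defined on the
whole disc $e\le2$. We have
\begin{equation}
e^2=e_c^2+2E,\qquad e_c=\sqrt{-2E_{\min}}=1+O(\ep^2),
\end{equation}
and the physical states, $u>0$, are those with $\xi>-e_c$. By (E), capture means
that $e_n\le e_c$ for some $n$.

The map (\ref{step}) is the identity when $\ep=0$ and also when $u=0$. Hence
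$\zeta'-\zeta=\ep uZ$ with a smooth $Z$. We know that $Z=\ii\zeta$ at $\ep=0$,
and that $Z=0$ at the fixed point $\zeta=0$. It follows that
$Z=\zeta[\ii+O(\ep)]$. In the same way $\rho-1=\ep e[\sin\psi+O(\ep)]$. In the
present units $S(s)=\sqrt{s^{-2}-\ep^2}$, so that $dS/ds=-s^{-2}[1+O(\ep^2)]$.
Since $u'/u=1+O(\ep)$, Eq.~(\ref{HII}) gives
$E'-E=-\frac12u(\rho-1)^2[1+O(\ep)]$. Thus, uniformly for $u>0$ and $0<e\le2$,
\begin{equation}\label{unif}
\psi'-\psi=\ep u\,[1+O(\ep)],\qquad
\ln\frac{e'}e=-\frac\ep2\,(\psi'-\psi)\,[\sin^2\psi+O(\ep)].
\end{equation}
The steps in $\psi$ are positive and $O(\ep)$, so their sum is
\begin{equation}\label{loss}
\ln\frac{e_0}{e_n}=\frac\ep2\int_{\psi_0}^{\psi_n}\sin^2\psi\,d\psi
+O\big(\ep^2(\psi_n-\psi_0)\big).
\end{equation}

Let $e_c<e_0\le2$. While $e>e_c$ we have
\begin{equation}
0<u\le2(\xi+e_c)\le2e(1+\cos\psi)\le2(\pi-\psi)^2 .
\end{equation}
So we may choose $\psi_0\in(-\pi,\pi)$, and by Eq.~(\ref{unif}) each step in
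$\psi$ is smaller than $\pi-\psi$. Thus $\psi_n$ stays in $(-\pi,\pi)$ up to and
including the first $n$, if there is one, with $e_n\le e_c$. By
Eq.~(\ref{loss}), capture requires $\ln(e_0/e_c)\le\pi\ep/2+O(\ep^2)$, that is,
\begin{equation}\label{nec}
2E_0\le\pi\ep+O(\ep^2).
\end{equation}
Capture from $e_0>2$ is impossible. Indeed, let $n$ be the first index with
$e_n\le2$. Then $\bv_{n-1}=\bv_n+\ep u_n\hr_n$ is bounded by an absolute
constant, and $|\br_n-\br_{n-1}|=O(\ep)\,r_{n-1}$. So $u$ and $y$ have changed
only by $O(\ep)$ in that step, and $e_n>\frac32$. Taken as a new initial state,
this one violates Eq.~(\ref{nec}). We have proved the criterion (\ref{esc}).

For the criterion (\ref{cap}), the case $E_0\le0$ follows from Eq.~(\ref{b1})
and (E). Suppose then that a probe with $0<2E_0\le\pi\ep$, $u_0\le\ep$ and
$y_0<0$ escapes. For all $n$ we have $e_c<e_n\le e_c+O(\ep)$. So
$1+\cos\psi_n=O(\ep)$ whenever $u_n\le\ep$, which holds for $n=0$ and for all
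large $n$. In particular $\psi_0=-\pi+O(\sqrt\ep)$. The angles $\psi_n$ increase
to a limit $\psi_\infty\in(-\pi,\pi]$. If this limit were negative, $y_n$ would
have a negative limit and $\rho_n$ a limit below 1, against $r_n\to\infty$.
Therefore $\psi_\infty=\pi-O(\sqrt\ep)$, and the integral in Eq.~(\ref{loss})
tends to $\pi-O(\ep^{3/2})$. As $e_n>e_c$, we get
$\ln(e_0/e_c)\ge\pi\ep/2-O(\ep^2)$, or $2E_0\ge\pi\ep-O(\ep^2)$. This completes
the proof of (F).

Let us return to the units of Eq.~(\ref{hk}) and consider a uniform beam of
speed $v\ll1$, launched from a distance that tends to infinity. Then
$E_0\to v^2/2$ and the impact parameter is $L/v$. By (F) there is capture for
$L_0\le L<(\pi/v^2)^{1/3}-O(1)$ and escape for $L>(\pi/v^2)^{1/3}+O(1)$. The
values $L<L_0$ contribute at most $\pi L_0^2/v^2$ to the cross section. So
$\sigma=\pi^{5/3}v^{-10/3}[1+O(v^{2/3})]$ or, in ordinary units,
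\begin{equation}
\sigma=\pi^{5/3}\,\frac{(GM)^{4/3}\,(q/m)^{2/3}}{v^{10/3}}
\left[1+O\Big(\Big(\frac{qv}{GMm}\Big)^{2/3}\Big)\right].
\end{equation}

A Newtonian point mass captures nothing. With the discrete law it captures slow
probes permanently, and every probe that it holds, with $J\ge3q/2$, tends to the
polygon of radius $(J^2+q^2/4)/GMm^2$, on which it moves with the Keplerian
speed. The two alternatives thus agree on the circularization of ordinary bound
orbits and differ on the unbound ones. The first turns back every probe, whereas
the second lets go all those above the threshold (\ref{esc}).

\begin{thebibliography}{99}
\bibitem{S} M. M. de Souza, {\it Gravity and antigravity with discrete
interactions: Alternatives I and II}, gr-qc/0111052.
\bibitem{Pio} M. M. de Souza, {\it Discrete fields and the Pioneer anomalous
acceleration}, gr-qc/0106046; {\it Discrete interactions and the Pioneer
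anomalous acceleration: Alternative II}, gr-qc/0106047.
\bibitem{SAS} B. R. Segatto, J. C. S. Azevedo and M. M. de Souza, {\it Harmonic
potential as an effective limit of a discrete classical interaction},
gr-qc/0301081.
\bibitem{S12} M. M. de Souza, {\it Gravity from discrete interactions, a
laboratory of ideas for field theory}, arXiv:1212.1324.
\bibitem{GDC} B. Gladman, M. Duncan and J. Candy, Celest. Mech. Dyn. Astron.
{\bf 52}, 221 (1991); M. P. Calvo and J. M. Sanz-Serna, SIAM J. Sci. Comput.
{\bf 14}, 936 (1993).
\bibitem{LDL} M. H. Lee, M. J. Duncan and H. F. Levison, {\it Variable timestep
integrators for long-term orbital integrations}, astro-ph/9703117.
\bibitem{HB} W. Dehnen, {\it Towards time symmetric N-body integration},
arXiv:1707.09069; D. M. Hernandez and E. Bertschinger, {\it Time-symmetric
integration in astrophysics}, arXiv:1708.07266.
\bibitem{HMM} P. Hut, J. Makino and S. McMillan, Astrophys. J. {\bf 443}, L93
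(1995); E. Hairer and G. S\"oderlind, SIAM J. Sci. Comput. {\bf 26}, 1838
(2005).
\bibitem{exact} M. Preto and S. Tremaine, astro-ph/9906322;
J. L. Cie\'sli\'nski, {\it An orbit-preserving discretization of the classical
Kepler problem}, math/0608580; J. L. Cie\'sli\'nski and M. Jurgielewicz,
arXiv:2512.12099.
\bibitem{KO} K. U. Kristiansen and R. Ortega, {\it Circularization in the damped
Kepler problem}, arXiv:2312.07249.
\bibitem{LR} M. Lazarotto and C. Ragazzo, {\it An angular-momentum preserving
dissipative model for the point-mass N-body problem}, arXiv:2603.12452.
\bibitem{LaS} J. P. LaSalle, {\it The Stability of Dynamical Systems} (SIAM,
Philadelphia, 1976).
\end{thebibliography}
\end{document}
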